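\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\n}{\hat n}

\begin{document}
\title{Closed-form multiphonon steady state and dark-state transition in dispersive cavity optomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady state of a laser-pumped cavity with a vibrating mirror is obtained analytically in the dispersive regime, from the full master equation and without a secular approximation. We let the ratio $g/\omega$ of coupling strength to mechanical frequency tend to zero at a fixed Kerr shift $g^2/\omega$, and prove that the phonon-number distribution and the joint photon-phonon moments converge to explicit expressions. These include phonon transitions of every order and hold for any fixed pump amplitude, detuning and linewidth. The known linear relation between the mean phonon and photon numbers is recovered, with a sharp error bound, when the mechanical damping is strong enough. For weak damping and a cold bath it fails. The phonon number then stays below $1.446\,(\omega/g)^2$, and a transition occurs at the detuning $5g^2/4\omega$, below which the mirror is trapped in a dark state. At the photon-blockade resonance this turns antibunching into unbounded bunching.
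\end{abstract}
\maketitle

\section{Introduction}
Radiation pressure in an optical or microwave cavity gives access to the quantum state of a mechanical resonator \cite{rmp}. It has been used to cool vibrating elements to their ground state \cite{cool} and to measure phonon correlations by counting scattered photons \cite{count}. The nonlinearity of the interaction becomes visible with few photons once the shift $K=g^2/\omega$ is comparable to the cavity linewidth. Here $g$ is the single-photon coupling strength and $\omega$ the mechanical frequency. The cavity then resembles a Kerr medium \cite{aldana}, and photon blockade \cite{rabl}, non-Gaussian mechanical states \cite{nunn} and photon cascades \cite{kron} are predicted.

In this regime the steady state is known mainly from numerical work or from perturbation theory in the pump \cite{rabl,nunn,kron,nunn2}. Analytical treatments of large mechanical amplitudes add quantum noise to the classical attractor diagram \cite{mhg} by means of a Fokker-Planck equation \cite{rod,loerch}, whose Bessel sums were recently evaluated exactly \cite{russo}. The closest to our work is the laser theory of L\"orch \emph{et al.} \cite{loerch}, who found limit cycles pinned at the zeros of the Bessel function $J_0$. They absorb the Kerr term into effective detunings, so that individual multiphoton resonances are not resolved. Sengupta \emph{et al.} \cite{seng} keep the discrete levels of a nonlinear cavity, but compute a linear damping rate at weak coupling. Macovei and P\'alffy \cite{mp} addressed the dispersive regime, where the detuning is much smaller than $\omega$. They discarded all terms oscillating at multiples of $\omega$, expanded in $\chi=g/\omega$ up to three-phonon processes, and solved the resulting equations numerically. Apart from a small static term, they found that the mean phonon and photon numbers obey
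\begin{equation}
\langle b^\dagger b\rangle\simeq\bar n+\chi^2\frac{\kappa_a}{\kappa_b}\langle a^\dagger a\rangle ,
\label{lin}
\end{equation}
where $\kappa_a$ and $\kappa_b$ are the photon and phonon damping rates and $\bar n$ is the thermal occupation. This allows the vibrations to be monitored by photodetection.

Here we solve the dispersive problem asymptotically, keeping both the quantum Kerr nonlinearity and phonon transitions of all orders. To our knowledge, no earlier analytical solution retains both. We obtain the entire phonon distribution in closed form and prove convergence to it. We also determine when Eq.~(\ref{lin}) holds. The terms discarded in its derivation produce an optical damping, which competes with the intrinsic one when $\kappa_b\sim\chi^4\kappa_a$. For still smaller $\kappa_b$, the solution shows a transition to a dark state at a detuning that depends on neither the pump amplitude nor the linewidth.

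Section~\ref{theo} sets up the model and derives an exact stationary identity. The solution and its consequences are given in Sec.~\ref{res}, and Sec.~\ref{sum} concludes. The proofs are completed in the Appendices.

\section{Analytical approach\label{theo}}
We use the same master equation as Ref.~\cite{mp}. In the frame of the laser and with $\hbar=1$, it reads
\begin{eqnarray}
\dot\rho&=&-i[H,\rho]+\kappa_a\mathcal D[a]\rho\nonumber\\
&&+\,\kappa_b(1+\bar n)\mathcal D[b]\rho+\kappa_b\bar n\,\mathcal D[b^\dagger]\rho,
\label{me}\\
H&=&\Delta\n+\omega b^\dagger b+\epsilon(a+a^\dagger)+g\n(b+b^\dagger).\quad
\end{eqnarray}
Here $\n=a^\dagger a$, $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$, $\epsilon$ is the pump amplitude, and $\Delta$ is the cavity frequency minus the laser frequency. A steady state is a density matrix for which all Fock matrix elements of the right-hand side vanish. Steady states exist and have finite moments of all orders (Appendix~\ref{appA}). Our results hold for every choice of steady state.

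Throughout, $K,\epsilon,\kappa_a>0$ and the real detuning $\Delta$ are fixed, with no condition on their ratios. The dispersive limit is $\chi\to0$, with $\omega=K/\chi^2$ and $g=K/\chi$. The mechanical damping is measured by
\begin{equation}
\gamma=\kappa_b/\chi^4>0.
\end{equation}

We describe the mirror by coherent states $|\beta\rangle$ and write
\[
\beta=\frac{q+ip}{2\chi},\qquad s=\chi^2|\beta|^2=\frac{q^2+p^2}{4}.
\]
For a cavity operator $F$ that depends on $q$ and $p$, we define
\begin{equation}
\av F=\int\frac{d^2\beta}{\pi}\,{\rm Tr}_a\bigl[\langle\beta|\rho|\beta\rangle\,e^{ip\n}Fe^{-ip\n}\bigr].
\label{av}
\end{equation}
This is the semi-polaron picture of Ref.~\cite{loerch}, in which we keep every term. The average is positive and normalized, and $\av s=\chi^2(\langle b^\dagger b\rangle+1)$. We allow $F$ to be a finite matrix or a polynomial in $a,a^\dagger$, with smooth coefficients whose derivatives grow at most polynomially.

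For $\sigma=\langle\beta|\rho|\beta\rangle$, the usual rules are $b^\dagger\rho\to\beta^*\sigma$ and $b\rho\to(\beta+\partial_{\beta^*})\sigma$. After integration by parts, the interaction acts on a test operator as
\[
i\omega q[\n,F]-K\{\n,\partial_pF\}-iK[\n,\partial_qF].
\]
Conjugation with $e^{ip\n}$ replaces $a$ by $e^{ip}a$, and $\partial_p$ by $\tilde\partial_p=\partial_p+i[\n,\cdot\,]$. The first term above then cancels against a contribution of the free rotation, while the second generates the Kerr term. Every steady state therefore satisfies
\begin{equation}
\av{\omega\mathcal RF+\mathcal AF+\kappa_b\mathcal MF}=0,
\label{stat}
\end{equation}
where $\mathcal R=p\partial_q-q\partial_p$ and
\begin{eqnarray}
\mathcal AF&=&\mathcal K[\epsilon X_p]F-K\{\n,\partial_pF\}-iK[\n,\partial_qF],\nonumber\\
\mathcal K[V]F&=&i[\Delta\n-K\n^2+V,F]\nonumber\\
&&+\,\kappa_a\bigl(a^\dagger Fa-\{\n,F\}/2\bigr),\\
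\mathcal MF&=&-\tfrac12(q\partial_q+p\tilde\partial_p)F+\chi^2(1+\bar n)(\partial_q^2+\tilde\partial_p^2)F.\nonumber
\end{eqnarray}
We have introduced $X=a+a^\dagger$, $Y=i(a-a^\dagger)$ and
\[
X_p=X\cos p+Y\sin p,\qquad Y_p=\partial_pX_p=i[X_p,\n].
\]
Note that $\tilde\partial_pX_p=0$. The $k$th angular harmonic of $e^{ip}$ is $J_k(2\sqrt s)$, the amplitude for exchanging $k$ phonons. For $s\sim1$ these amplitudes are not small in $\chi$, and we never expand them.

The difficulty is that $s$ evolves at a rate of order $\chi^4$, so that oscillating terms must be followed to second order in $1/\omega$. We use the perturbed test function method \cite{kushner}, whose two corrections can be found explicitly here. For a scalar function $\phi(s)$, let
\begin{eqnarray}
F_\phi&=&\phi+F_1/\omega+F_2/\omega^2,\qquad F_1=K\n q\phi',\nonumber\\
F_2&=&K(\epsilon X_p-\kappa_a\n p)\phi'+\tfrac12K^2\n^2q^2\phi''.
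\label{test}
\end{eqnarray}
A prime always denotes the derivative of a function with respect to its argument. Using $\mathcal Rs=0$ and $\mathcal K[\epsilon X_p]\n=\epsilon Y_p-\kappa_a\n$, one finds
\begin{eqnarray*}
\mathcal A\phi&=&-K\n p\phi'=-\mathcal RF_1,\\
\mathcal AF_1&=&Kq(\epsilon Y_p-\kappa_a\n)\phi'-K^2\n^2qp\phi''=-\mathcal RF_2.
\end{eqnarray*}
All large terms in Eq.~(\ref{stat}) thus cancel. Since $\kappa_b\omega^2=\gamma K^2$, what remains is the identity
\begin{equation}
\av{K^{-2}\mathcal AF_2+\gamma\mathcal MF_\phi}=0,
\label{key}
\end{equation}
which is exact for all $\chi$. Its first term is
\begin{eqnarray}
\frac{\mathcal AF_2}{K^2}&=&\Bigl(\kappa_a\n-B+\frac WK\Bigr)\phi'-\frac K2\n^3q^2p\,\phi'''\label{AF2}\\
&+&\tfrac12\bigl(q^2B+2\kappa_ap^2\n^2-\epsilon p\{\n,X_p\}+\epsilon qY_p\bigr)\phi'',\nonumber
\end{eqnarray}
with
\begin{eqnarray*}
B&=&\mathcal K[\epsilon X_p]\n^2=\epsilon\{\n,Y_p\}+\kappa_a(\n-2\n^2),\\
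W&=&\epsilon\,\mathcal K[0]X_p-\kappa_ap(\epsilon Y_p-\kappa_a\n).
\end{eqnarray*}

As $\chi\to0$, the cavity at a given $s$ becomes a Kerr resonator with the pump amplitude $\epsilon J_0(2\sqrt s)$. Its steady state $\varrho_s$ was found by Drummond and Walls \cite{dw} and is unique (Appendix~\ref{appB}). With
\begin{equation}
c=1-\frac\Delta K+\frac{i\kappa_a}{2K},\quad \lambda=\frac\epsilon KJ_0(2\sqrt s),\quad y=2\lambda^2,
\end{equation}
its moments $M_{jk}(s)={\rm Tr}(\varrho_s a^{\dagger j}a^k)$ are
\begin{eqnarray}
M_{jk}&=&\frac{\lambda^{j+k}}{Z(y)}\sum_{l=0}^\infty\frac{y^l}{l!\,(c^*)_{j+l}(c)_{k+l}},\label{dw}\\
Z(y)&=&\sum_{l=0}^\infty\frac{y^l}{l!\,|(c)_l|^2}={}_0F_2(;c,c^*;y).\nonumber
\end{eqnarray}
Here $(c)_l=c(c+1)\cdots(c+l-1)$. In particular, $M_{jj}=\lambda^{2j}Z^{(j)}/Z$ and $M_{01}=\lambda(c^*Z'+yZ'')/Z$. The solution will be expressed through the photon number and a reduced optical damping rate,
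\begin{eqnarray}
N(s)&=&M_{11}=\frac{yZ'}{2Z},\label{N}\\
\Gamma(s)&=&4\kappa_a\lambda'\,{\rm Re}\,M_{01}\nonumber\\
&=&\kappa_a\frac{dy}{ds}\,\frac{(1-\Delta/K)Z'+yZ''}{Z}.\label{Gam}
\end{eqnarray}

\section{Results and Discussion\label{res}}
Our main result, proved in Appendix~\ref{appC}, is the following. \emph{Let $\chi\to0$ at fixed $\gamma$, with $\chi^2\bar n\to\theta\geq0$. Then the steady-state distribution of $\chi^2b^\dagger b$ converges weakly to the probability density}
\begin{eqnarray}
P(s)&\propto&\frac{1}{D(s)}\exp\Bigl[-\int_0^s\frac{\gamma+\Gamma(t)}{D(t)}\,dt\Bigr],\label{main}\\
D(s)&=&\gamma\theta+\kappa_aN(s).\nonumber
\end{eqnarray}
\emph{For $\theta>0$ this holds for all $s\ge0$. For $\theta=0$ it holds for $s<s_1=j_1^2/4\approx1.446$, where $j_1$ is the first zero of $J_0$, and no probability remains at $s\geq s_1$. Moreover, for all integers $j,k,l\geq0$,}
\begin{eqnarray}
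&&\chi^{2l}\langle a^{\dagger j}a^kb^{\dagger l}b^l\rangle\to\nonumber\\
&&\qquad\int s^lJ_0\bigl(2(k-j)\sqrt s\bigr)M_{jk}(s)P(s)\,ds.
\label{mom}
\end{eqnarray}
The equal-time correlation functions $g_a^{(k)}(0)$ and $g_b^{(k)}(0)$ of all orders thereby reduce to quadratures. The multiphoton resonances seen in Ref.~\cite{mp} enter through $(c)_l$, which is small near $\Delta=K,2K,\ldots,lK$ when $\kappa_a\ll K$.

We first compare this with Eq.~(\ref{lin}). Define
\begin{equation}
\ell=\chi^2(1+\bar n)+\chi^4\kappa_a/\kappa_b.
\end{equation}
For $\ell\le1$ and $\kappa_b\leq\kappa_a$, Appendix~\ref{appD} establishes the finite-$\chi$ bound
\begin{equation}
\Bigl|\langle b^\dagger b\rangle-\bar n-\chi^2\frac{\kappa_a}{\kappa_b}\langle\n\rangle-\chi^2\langle\n^2\rangle\Bigr|\le C\chi^2\frac{\kappa_a}{\kappa_b}\,\ell,
\label{bound}
\end{equation}
where $C$ depends only on $\Delta/K$, $\epsilon/K$ and $\kappa_a/K$. If $\ell\to0$, the photon moments also tend to $M_{jk}(0)$. The linear relation is therefore justified for $\ell\ll1$, and the photon number in it is given by $N(0)$. When $\ell$ is not small, it must be replaced by the sum rule
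\begin{equation}
\int s\,[\gamma+\Gamma(s)]P(s)\,ds=\gamma\theta+\kappa_a\lim\langle a^\dagger a\rangle.
\label{rule}
\end{equation}
The term $\Gamma$ originates from the oscillating part of $X_p$, which the secular approximation removes.

For $1\ll\langle b^\dagger b\rangle\ll\chi^{-2}$, the leading correction follows by setting $\Gamma(s)\simeq\Gamma(0)$:
\begin{eqnarray}
\langle b^\dagger b\rangle&\simeq&\frac{\kappa_b\bar n+\chi^2\kappa_a\langle a^\dagger a\rangle}{\kappa_b+\chi^4\Gamma(0)},\label{corr}\\
\Gamma(0)&=&4\kappa_a\bigl[(\Delta/K-1)M_{11}(0)-2M_{22}(0)\bigr].\nonumber
\end{eqnarray}
Phonons can thus still be monitored by photon counting, provided that the intensity correlation is recorded as well. The correction is of the same order as the right-hand side of Eq.~(\ref{bound}), so that bound is sharp whenever $\Gamma(0)\neq0$. For a weak pump, $\chi^4\Gamma(0)$ reduces to the familiar optical damping rate \cite{sideband} at the detuning $\Delta-K\ll\omega$.

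We now turn to a cold bath, $\theta=0$, which includes any fixed $\bar n$. Equations~(\ref{N}) and (\ref{Gam}) show that the ratio of optical damping to diffusion is a total derivative,
\begin{equation}
\frac{\Gamma}{\kappa_aN}=2\frac{d}{ds}\ln\bigl[y^{1-\Delta/K}Z'(y)\bigr].
\end{equation}
The optical part of Eq.~(\ref{main}) can then be integrated, for any pump amplitude. For $0\le s<s_1$ we obtain
\begin{equation}
P(s)\propto\frac{Z(y)}{J_0(2\sqrt s)^{1+\alpha}\,Z'(y)^3}\exp\Bigl[-\frac{\gamma}{\kappa_a}\int_0^s\frac{dt}{N(t)}\Bigr],
\label{cold}
\end{equation}
with the exponent
\begin{equation}
\alpha=5-4\Delta/K.
\end{equation}
Three consequences follow. In the last two, the limit $\gamma\to0$ is taken after $\chi\to0$ (see Appendix~\ref{appE}).

(i) \emph{The phonon number saturates.} For every pump amplitude, detuning and $\gamma>0$, one has $\lim\chi^2\langle b^\dagger b\rangle<s_1$. At $s_1$ the pump decouples from the cavity, and mechanical damping carries the mirror across this point only from above. The larger limit cycles of Refs.~\cite{mhg,loerch} therefore have no stationary weight in this limit.

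(ii) \emph{There is a transition at}
\begin{equation}
\Delta_c=\frac54\,\frac{g^2}{\omega}.
\end{equation}
For $\Delta>\Delta_c$, Eq.~(\ref{cold}) remains normalizable at $\gamma=0$. The phonon distribution stays broad and the cavity stays bright. As a check, $\Delta\gg K,\epsilon$ gives $P\propto e^{-4\Delta s/K}$, which reproduces the backaction limit $\langle b^\dagger b\rangle\simeq\omega/4\Delta$ of the linear theory \cite{sideband}.

For $\Delta\le\Delta_c$, all probability accumulates at $s_1$ as $\gamma\to0$. Then $\chi^2\langle b^\dagger b\rangle\to s_1$, $g_b^{(k)}(0)\to1$ and $\langle a^\dagger a\rangle\to0$. For $\Delta<\Delta_c$, the variable $v=(s_1-s)/x_0$ acquires a density proportional to $v^{-1-\alpha}e^{-1/v}$, where
\begin{equation}
x_0=\frac{\gamma\,[(\Delta-K)^2+\kappa_a^2/4]}{\kappa_a\epsilon^2\nu^2},\quad \nu=\frac{2J_1(j_1)}{j_1}.
\label{x0}
\end{equation}
Near $s_1$ the optical damping changes sign at $\Delta=K$. The additional shift by $K/4$ arises because the shot noise that would release the mirror also vanishes at $s_1$. This mechanism resembles subrecoil cooling \cite{bardou}, and differs from that of the two-laser dark states of Ref.~\cite{xu}.

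(iii) \emph{The photon moments obey power laws.} Up to positive constant factors,
\begin{equation}
\langle a^{\dagger j}a^j\rangle\sim\frac{\Phi_{\alpha-2j}}{\Phi_\alpha},\quad
\Phi_\tau=\begin{cases}1,&\tau<0,\\ \ln(\kappa_a/\gamma),&\tau=0,\\ (\kappa_a/\gamma)^{\tau},&\tau>0.\end{cases}
\label{scal}
\end{equation}
Table~\ref{tab} lists the resulting exponents. At the photon-blockade resonance $\Delta=K$ \cite{rabl}, one has $\langle a^\dagger a\rangle\propto\gamma$ and $g_a^{(2)}(0)\propto1/\gamma$. At any fixed pump amplitude, a sufficiently small mechanical damping thus destroys the blockade, and the light is emitted during rare excursions from the dark state. The exponents also show that Eq.~(\ref{lin}) fails by an unbounded factor. It overestimates the phonon number for $\Delta>K$ and underestimates it for $\Delta<K$.

\begin{table}[t]
\caption{\label{tab}Scaling for $\gamma\to0$ at $\theta=0$, with $\alpha=5-4\Delta/K$. At the boundaries, Eq.~(\ref{scal}) supplies logarithmic factors.}
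\begin{ruledtabular}
\begin{tabular}{lccc}
Detuning & $\langle a^\dagger a\rangle$ & $g_a^{(2)}(0)$ & $\lim g_b^{(2)}(0)$\\ \hline
$\Delta>5K/4$ & const & const & $>1$\\
$3K/4<\Delta<5K/4$ & $\gamma^{\alpha}$ & $\gamma^{-\alpha}$ & $1$\\
$K/4<\Delta<3K/4$ & $\gamma^2$ & $\gamma^{\alpha-4}$ & $1$\\
$\Delta<K/4$ & $\gamma^2$ & const & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

For orientation, the parameters of Ref.~\cite{mp} are $\chi=0.1$, $\epsilon=2K$, $\kappa_a=0.2K$ and $\gamma=100\kappa_a$. They give $\ell\leq0.03$ for $\bar n\leq1$, which is on the side of the linear relation. A mechanical quality factor $\omega/\kappa_b=5\times10^6$ instead of $5\times10^4$ gives $\gamma=\kappa_a$, where Eq.~(\ref{main}) is needed. The saturation value $s_1/\chi^2$ is then about 145 phonons.

\section{Conclusions\label{sum}}
We have derived the steady state of the standard optomechanical master equation in the dispersive limit, for an arbitrary ratio of Kerr shift, pump amplitude and linewidth. The phonon distribution is given by Eq.~(\ref{main}), and by Eq.~(\ref{cold}) for a cold bath. The linear photon-phonon relation holds when $\chi^4\kappa_a\ll\kappa_b\le\kappa_a$ and $\chi^2(1+\bar n)\ll1$. For weaker damping and a cold bath, the phonon number saturates and a dark-state transition appears at $\Delta=5g^2/4\omega$.

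Equation~(\ref{main}) is an asymptotic statement, and we have not proved a rate of convergence for it. At finite $\chi$, we expect the power laws to be cut off when $x_0$ approaches $\chi^2$, the spacing of neighboring phonon levels. Resolving that scale, where mechanical states with negative Wigner density are expected \cite{loerch}, is left for future work.

\appendix
\section{Existence and moments of steady states\label{appA}}
Let $u_k$ and $v_k$ be the probabilities of $k$ photons and of $k$ phonons. We sum the diagonal stationary equations over at most $k$ photons and at most $L$ phonons. The probability current through the phonon boundary is bounded by a constant times $(L+1)(v_L+v_{L+1})$. This tends to zero along a subsequence, because $\sum_Lv_L=1$. The net current between $k$ and $k+1$ photons therefore vanishes, and positivity of $\rho$ gives
\[
\kappa_a(k+1)u_{k+1}\le2\epsilon\sqrt{(k+1)u_ku_{k+1}}.
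\]
With $\xi=4\epsilon^2/\kappa_a^2$, it follows that
\begin{equation}
(k+1)u_{k+1}\le\xi u_k,\qquad\langle a^{\dagger j}a^j\rangle\le\xi^j,
\label{phot}
\end{equation}
independently of the mechanical parameters.

Exchanging the roles of the two modes gives
\[
\kappa_b(k+1)[(1+\bar n)v_{k+1}-\bar nv_k]\le2g\sqrt{(k+1)v_{k+1}t_k},
\]
where $t_k$ is the expectation of $\n^2$ times the projector on $k$ phonons. The right-hand side is at most $\kappa_b(k+1)v_{k+1}/2+2g^2t_k/\kappa_b$. We split $t_k$ according to whether $\n^2\le\sqrt k$. By Eq.~(\ref{phot}), $t_k\le\sqrt k\,v_k+r_k$, where $r_k$ decays faster than any power. Hence, for large $k$,
\[
(\bar n+\tfrac12)v_{k+1}\le(\bar n+\tfrac14)v_k+r_k,
\]
and $v_k$ also decays faster than any power. So do all matrix elements of $\rho$, by positivity. We call such matrices rapidly decreasing. This property justifies the traces and integrations by parts leading to Eq.~(\ref{stat}).

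For existence, we truncate both Fock spaces. The finite-dimensional master equation has a steady state, which obeys the above inequalities uniformly in the truncation. A subsequence thus converges in trace norm. Its limit satisfies every stationary equation, since each involves only finitely many matrix elements.

\section{Uniqueness for the Kerr resonator\label{appB}}
The Kerr master equation is $\dot\varrho=-i(G\varrho-\varrho G^\dagger)+\kappa_aa\varrho a^\dagger$, with $G=(\Delta-i\kappa_a/2)\n-K\n^2+K\lambda X$ and $|K\lambda|\le\epsilon$. Its steady states obey Eq.~(\ref{phot}) and are rapidly decreasing. It generates a positive, trace-nonincreasing semigroup $T_t$, whose generator has these matrices in its domain \cite{davies}. We adapt a standard argument on supports \cite{frig}.

Suppose that $\delta\ne0$ is the difference of two steady states, with positive and negative parts $\delta_\pm$. Then $\delta=T_t\delta_+-T_t\delta_-$, and the two terms have total trace at most $\|\delta\|_1$. The only such decomposition into positive operators is $\delta_+-\delta_-$, so $T_t\delta_\pm=\delta_\pm$. Both parts are nonzero. They are rapidly decreasing, because $\langle k|\delta_\pm|k\rangle\le\langle k|\delta^2|k\rangle^{1/2}$. We thus have two steady states $\varrho_\pm$ with orthogonal supports.

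For either of them, set $A_k=a^k\varrho^{1/2}$ and suppose that $A_k^\dagger w=0$. Multiply the stationary equation by $a^k$ on the left and $a^{\dagger k}$ on the right, and take the expectation in $w$. The terms containing $G$ vanish, leaving $\|A_{k+1}^\dagger w\|^2=0$. By induction, the range of every $A_k$ lies in the support of $\varrho$. Hence $(a^j\varrho_+^{1/2})^\dagger a^k\varrho_-^{1/2}=0$ for all $j,k$.

Since $\|A_k\|\le\xi^{k/2}$, the normally ordered series for the displacement operator can be summed. This gives $\varrho_+^{1/2}e^{za^\dagger-z^*a}\varrho_-^{1/2}=0$ for all $z$, which contradicts the irreducibility of the displacement operators.

\section{Derivation of the limiting distribution\label{appC}}
Below, $C$ denotes constants independent of $\chi$. We use the fact that a Hermitian polynomial of degree $d$ in $a,a^\dagger$ lies between $\pm C(1+\n)^{d/2}$.

\emph{Uniform moments.} Take $\phi=s^k$ in Eq.~(\ref{key}). One has $\mathcal Ms^k=-ks^k+\chi^2(1+\bar n)k^2s^{k-1}$. By Eqs.~(\ref{test}) and (\ref{AF2}), every term other than $-\gamma ks^k$ is bounded by $C(1+\n)^3(1+s)^{k-1/2}$. H\"older's inequality and Eq.~(\ref{phot}) give
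\[
\av{s^k}\le C\av{(1+s)^k}^{1-1/2k}.
\]
All moments of $s$ and $\n$ are therefore bounded uniformly in $\chi$.

Any sequence $\chi\to0$ thus has a subsequence along which the matrix-valued measure in Eq.~(\ref{av}) converges weakly, element by element. The limit is a probability measure in the $(q,p)$ plane multiplied by a density matrix $\varrho(q,p)$. The moment bounds extend the convergence to all the polynomially growing $F$ that we use.

\emph{Uniform phase.} Divide Eq.~(\ref{stat}) by $\omega$. In the limit, $\av{\mathcal RF}=0$ for every compactly supported finite matrix $F$. The limiting measure is thus rotation invariant. It consists of a distribution $\mu(ds)$, a uniform angle, and a density matrix $\varrho(s)$. With $r=2\sqrt s$, the angular averages we need are
\begin{equation}
\overline{\cos p}=J_0(r),\quad\overline{p\sin p}=\overline{q^2\cos p}=rJ_1(r),
\label{bes}
\end{equation}
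and $\overline{q^2}=\overline{p^2}=2s$. Functions that are odd in $q$ or $p$ average to zero.

\emph{Cavity state.} Take $F=\psi(s)|j\rangle\langle k|$ with compactly supported $\psi$. Then $\mathcal RF=0$, the term with $\kappa_b$ vanishes in the limit, and the derivative terms in $\mathcal AF$ are odd. Since $\epsilon\overline{X_p}=K\lambda X$, we find
\[
\int\psi(s)\,{\rm Tr}\bigl(\varrho(s)\,\mathcal K[K\lambda X]|j\rangle\langle k|\bigr)\,\mu(ds)=0.
\]
By Appendix~\ref{appB}, $\varrho(s)=\varrho_s$ for $\mu$-almost all $s$.

\emph{Radial equation.} We average Eq.~(\ref{AF2}) over the angle. The term with $\phi'''$ drops out. In the coefficient of $\phi''$, the two terms containing $\{\n,Y\}$ cancel by Eq.~(\ref{bes}), and so do those containing $\n^2$. This leaves $\kappa_as\n\phi''$. The coefficient of $\phi'$ becomes
\[
\kappa_a\n+\mathcal K[K\lambda X](\lambda X-\n^2)+\frac{\kappa_a\epsilon}{K}\,rJ_1(r)X.
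\]
The middle term has zero expectation in the stationary state $\varrho_s$. The last has expectation $-s\Gamma(s)$, because $\epsilon rJ_1(r)/K=-2s\lambda'$. Finally, $\av{\mathcal MF_\phi}$ tends to the $\mu$-average of $\theta(s\phi')'-s\phi'$. With $\psi=s\phi'$, Eq.~(\ref{key}) becomes
\begin{equation}
\int\bigl[D\psi'-(\gamma+\Gamma)\psi\bigr]\,d\mu=0.
\label{weak}
\end{equation}
This holds for all smooth $\psi$ on $[0,\infty)$ that vanish at $0$ and are compactly supported or polynomial. The choice $\psi=s$ gives Eq.~(\ref{rule}).

\emph{Solution.} Choose $\psi=s\,\zeta(s/\eta)$, with a cutoff function satisfying $\zeta(0)=1$, and let $\eta\to0$. This gives $D(0)\mu(\{0\})=0$, so there is no atom at the origin. On $(0,\infty)$, Eq.~(\ref{weak}) states that the distributional derivative of $D\mu$ is the measure $-(\gamma+\Gamma)\mu$. Hence $D\mu=f\,ds$, where $f$ has locally bounded variation. Wherever $D>0$, it satisfies $f'=-(\gamma+\Gamma)f/D$. For $\theta>0$, this proves Eq.~(\ref{main}).

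For $\theta=0$, the function $D$ has a double zero at each zero $s_i$ of $J_0(2\sqrt s)$, and $\Gamma(s_i)=0$. A nonzero solution $f$ on $(s_i,s_{i+1})$ would be unbounded as $s$ decreases to $s_i$, because $\gamma>0$. So $f=0$ beyond $s_1$. For the same reason, the solution on $(0,s_1)$ tends to zero at $s_1$. The jump of $f$ at $s_i$ is therefore zero. It also equals $-\gamma\mu(\{s_i\})$, so there are no atoms, and Eq.~(\ref{main}) follows again.

Since $\mu$ is uniquely determined, the whole sequence converges. In a Fock state with $m$ phonons, $|\beta|^2$ has mean and variance $m+1$. The variables $s$ and $\chi^2b^\dagger b$ thus differ by $O(\chi^2)$ in mean square and have the same limiting distribution. Lastly, $\chi^{2l}a^{\dagger j}a^kb^{\dagger l}b^l$ is represented in Eq.~(\ref{av}) by $e^{i(k-j)p}a^{\dagger j}a^k$ times a polynomial in $s$ that tends to $s^l$. Averaging over the angle gives Eq.~(\ref{mom}).

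\section{Range of validity of the linear relation\label{appD}}
Here $\ell\le1$ and $\kappa_b\le\kappa_a$, and all constants depend only on $K,\Delta,\epsilon,\kappa_a$. Equation~(\ref{stat}) with $F=\n^2$ gives $\av B=0$. Equation~(\ref{key}) with $\phi=s$ then reads
\begin{eqnarray}
&&\av s-\chi^2(1+\bar n)+\frac{\chi^2}{2}\av{\n q}-\frac{\chi^4\kappa_a}{2K}\av{\n p}\nonumber\\
&&\qquad=\frac{1}{\gamma}\Bigl(\kappa_a\langle\n\rangle+\frac{\av W}{K}\Bigr).
\label{first}
\end{eqnarray}
The Cauchy-Schwarz inequality and Eq.~(\ref{phot}) give $\av s\le C\ell(1+\av s^{1/2})$, and hence $\av s\le C\ell$. We now apply Eq.~(\ref{stat}) to five further test operators, in order.

(a) The choice $F=q\n^k$ gives $\omega\av{p\n^k}=O(1)$, that is, $\av{p\n^k}=O(\chi^2)$.

(b) The choice $F=s\n^k$ gives
\[
-\av{s\,\mathcal K[\epsilon X_p]\n^k}\le K|\av{p\n^{k+1}}|+\kappa_b\chi^2(1+\bar n)\langle\n^k\rangle.
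\]
Since $\mathcal K[\epsilon X_p]\n^k\le C-\kappa_a\n^k/2$, we obtain $\av{s\n^k}=O(\ell)$.

(c) For any fixed polynomial $A$ in $a,a^\dagger$, the choice $F=qA$ together with (b) gives $\av{pA}=O(\chi^2)$.

(d) The choice $F=X$ gives
\[
\av{\mathcal K[\epsilon X_p]X}=\kappa_b\av{\chi^2(1+\bar n)X-pY/2}=O(\ell).
\]
The difference $W-\epsilon\mathcal K[\epsilon X_p]X$ vanishes at $p=0$. It therefore has the form $pA$ plus a remainder bounded by $Cp^2(1+\n)^{3/2}$. By (b) and (c), $\av W=O(\ell)$.

(e) The choice $F=p\n$ gives
\begin{eqnarray*}
\omega\av{\n q}&=&-2K\langle\n^2\rangle+\av{p(\epsilon Y_p-\kappa_a\n-\kappa_b\n/2)}\\
&=&-2K\langle\n^2\rangle+O(\ell).
\end{eqnarray*}

Inserting (a), (d) and (e) into Eq.~(\ref{first}) and dividing by $\chi^2$ proves Eq.~(\ref{bound}).

If $\ell\to0$, then $\av{p^2}\to0$. Equation~(\ref{stat}) for constant finite matrices shows that every limit point of the cavity state is stationary under $\mathcal K[\epsilon X]$. By Appendix~\ref{appB} it equals $\varrho_0$, and Eq.~(\ref{phot}) gives convergence of the moments.

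For sharpness, note that $N$, $\Gamma$ and their derivatives are bounded. For large $\gamma$, Eq.~(\ref{weak}) with $\psi=s$ and $\psi=s^2$ shows that $\int sP\,ds$ is of the exact order $\ell=\theta+\kappa_a/\gamma$ and that $\int s^2P\,ds=O(\ell^2)$. Hence $\int s\Gamma P\,ds=\Gamma(0)\int sP\,ds+O(\ell^2)$, which turns Eq.~(\ref{rule}) into Eq.~(\ref{corr}).

\section{Limit of weak mechanical damping\label{appE}}
Put $x=s_1-s$. As $x\to0$, one has $J_0(2\sqrt s)\simeq\nu x$ and $M_{jj}\simeq\lambda^{2j}/|(c)_j|^2\propto x^{2j}$. The exponent in Eq.~(\ref{cold}) is then $-(x_0/x)[1+o(1)]$, where the $o(1)$ term does not depend on $\gamma$. Before normalization, the integral for $\langle a^{\dagger j}a^j\rangle$ consists of this exponential times a positive, $\gamma$-independent function. That function behaves as $f_0x^{-1-\tau}$, with $\tau=\alpha-2j$.

For $\tau<0$, the integral has a finite positive limit by monotone convergence. For $\tau=0$, it grows as $f_0\ln(1/x_0)$. For $\tau>0$, we substitute $x=x_0v$. Since $N\le Cx^2$, the rescaled integrand is dominated by a multiple of $v^{-1-\tau}e^{-\eta/v}$ for some $\eta>0$. The integral is therefore asymptotic to
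\[
f_0\,x_0^{-\tau}\int_0^\infty v^{-1-\tau}e^{-1/v}\,dv.
\]
Dividing by the case $j=0$ gives Eq.~(\ref{scal}). The same substitution for $j=0$ gives the limiting density of $v$.

For $\alpha\geq0$ the normalization diverges, while the unnormalized weight of any region bounded away from $s_1$ stays finite. The distribution thus concentrates at $s_1$. For $\alpha<0$ it converges to Eq.~(\ref{cold}) with $\gamma=0$.

\end{document}
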